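# Average persistence in random walks with arbitrary bias

Claude

*Autonomous unpublished manuscript*

**Abstract. —** We determine the probability $\overline P(t)$ that the thermally averaged position of a walker in a one-dimensional random medium stays to the right of its starting point up to time $t$. The results are proved for the Master equation itself, with rates bounded away from zero and infinity. Without bias, $(\ln t)^{(3-\sqrt5)/2}\,\overline P(t)$ converges to a positive constant. For a weak bias we prove a crossover formula with the same amplitude and an explicit scaling function. Against a bias of any fixed strength $\kappa$ the decay is algebraic, with new exponents: up to constant factors, $\overline P(t)$ equals $(\ln t)^{1+\kappa}t^{-\kappa(1+\kappa)}$ for $\kappa<1$, $(\ln t)^3t^{-2}$ for $\kappa=1$, and $(\ln t)^{1+\kappa}t^{-2\kappa}$ for $\kappa>1$.

&nbsp;

Persistence probabilities measure how long a fluctuating quantity keeps its sign [1]. For diffusion in the Sinai model [2], Rieger and Iglói [3] studied the *average persistence* $\overline P(t)$, the fraction of samples in which the thermal average $\langle x\rangle$ has not returned to its initial value by time $t$. For general asymmetric rates they found numerically $\overline P(t)\sim(\ln t)^{-2\overline\theta_a}$ with $\overline\theta_a=0.191\pm0.002$. The value $(3-\sqrt5)/4$ had been predicted by Fisher, Le Doussal and Monthus [4]. Their renormalization group replaces $\langle x\rangle$ by the bottom of a renormalized valley, and it also treats the limit of vanishing bias.

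Cheliotis [5] proved this prediction for the valley bottoms of an unbiased Brownian potential. Devulder [6] proved the decay $(\ln t)^{-(3-\sqrt5)/2+o(1)}$ for time integrals along a single trajectory. Neither theorem concerns the thermal average. Its persistence at finite bias was left as an open problem by Majumdar and Comtet [7]. In this letter we prove sharp asymptotics for the thermal average at zero and weak bias, and we find its exact order of decay at finite bias.

The walker $X_t$ starts at the origin and obeys the Master equation

$$\dot p_i=w_{i-1,i}\,p_{i-1}+w_{i+1,i}\,p_{i+1}-(w_{i,i-1}+w_{i,i+1})\,p_i .$$

The pairs $(w_{i,i+1},w_{i,i-1})$ are independent with a common law $\pi$. All rates lie in a fixed interval $[e^{-b},e^b]$, and the logarithm of $\rho_i=w_{i,i-1}/w_{i,i+1}$ takes both signs. The two rates at a site are either independent, or one is a nonincreasing function of the other. This includes the binary distribution of [3] and bounded random force models.

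We write $\mathbb P,\mathbb E$ for the disorder and $P_x,E_x$ for a walker started at $x$ in a given sample. Then

$$m(t)=\langle x(t)\rangle=E_0X_t,\qquad \overline P(t)=\mathbb P\big(m(s)>0\ \text{ for all }0<s\le t\big).$$

The bias is measured by the unique number $\delta$ such that

$$\mathbb E\,\ell(\ln\rho)=0,\qquad \ell(x)=\frac{e^{\delta x}-1}{\delta},\tag{1}$$

with $\ell(x)=x$ for $\delta=0$. Thus $\mathbb E\rho^\delta=1$, the drift is to the right for $\delta>0$, and $\delta=0$ is the Sinai model.

To state the first result, let $\tau=(1+\sqrt5)/2$ and $\theta=2-\tau=(3-\sqrt5)/2$. With $Q$ the Legendre function of the second kind, put

$$\gamma(z)=c_*\,Q_{\tau-1}\!\Big(\coth\frac z2\Big),\qquad c_*=\frac{4^\tau\,\Gamma(\tau+\frac12)}{\sqrt\pi\,\Gamma(\tau)},$$

$$\Phi(z)=\frac{\theta\,|z|^\theta}{|1-e^{-z}|}\left[\gamma'(|z|)+\frac{\gamma(|z|)}{|e^z-1|}\right].$$

The function $\gamma$ solves $\gamma''=\gamma/(4\sinh^2\frac z2)$, with $\gamma\sim z^\tau$ at zero and $\gamma'(\infty)=c_*/2$. In particular $\Phi(0)=1$.

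*For every unbiased law $\pi_0$ there is a constant $0<A<\infty$ such that*

$$\overline P(t)=\big(A+o(1)\big)\,(\ln t)^{-\theta}\,\Phi(\delta\ln t)\tag{2}$$

*whenever $t\to\infty$ and $\pi\to\pi_0$ in total variation, with $\delta\ln t$ bounded below.*

Taking $\pi=\pi_0$, or letting $t$ grow sufficiently fast, gives

$$\overline P(t)\sim A\,(\ln t)^{-\theta}\quad(\delta=0),\qquad\quad \overline P(\infty)\sim\tfrac12\theta c_*A\,\delta^\theta\quad(\delta\downarrow0).\tag{3}$$

Hence $\overline\theta_a=(3-\sqrt5)/4$ exactly, and there is no slowly varying correction. Weak-bias scaling functions of this type were obtained within the renormalization group in [4, 8]. What is new in (2) is the proof for the true thermal average, including the existence of the amplitude.

The second result concerns a fixed bias $\delta=-\kappa<0$. A typical walker then moves to the left by a distance of order [9]

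$$d(t)=t^\kappa\ \ (\kappa<1),\qquad d(t)=t/\ln t\ \ (\kappa=1),\qquad d(t)=t\ \ (\kappa>1).$$

*For every law with $\delta=-\kappa<0$, as $t\to\infty$,*

$$\overline P(t)\asymp\ln t\left(\frac{\ln t}{t\,d(t)}\right)^{\kappa}=\begin{cases}(\ln t)^{1+\kappa}\,t^{-\kappa(1+\kappa)}&(\kappa<1)\\ (\ln t)^3\,t^{-2}&(\kappa=1)\\ (\ln t)^{1+\kappa}\,t^{-2\kappa}&(\kappa>1).\end{cases}\tag{4}$$

Here $\asymp$ means that the ratio stays between two positive constants.

The mechanism behind (4) is the following. A trap of depth $W$ near the origin has probability of order $e^{-\kappa W}$, and it holds a typical walker once $e^W>t$. However, a fraction $te^{-W}$ of the walkers escapes and travels the distance $d(t)$. The trapped walkers, at a distance of order $\ln t$, must outweigh them. This requires $e^W\gtrsim t\,d(t)/\ln t$. The remaining factor $\ln t$ counts the positions of the trap.

We prove (2) in steps **a)** to **g)** and (4) in steps **h)** to **k)**. The letters $c,C$ denote positive constants whose values may change.

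**a)** We begin with some facts about a fixed sample. Define the potential by $V(0)=0$ and $V(i)-V(i-1)=\ln\rho_i$. Give the bond $(i,i+1)$ the resistance $e^{V(i)}$, and let $R(x,y)$ be the total resistance between $x$ and $y$. The measure $\mu_i=e^{-V(i)}/w_{i,i+1}$ is reversible. The number of jumps up to time $t$ is dominated by a Poisson variable of mean $\Lambda t$, where $\Lambda=2e^b$.

For $x$ between $y$ and $z$, the hitting times satisfy

$$P_x(T_z<T_y)=R(x,y)/R(y,z).\tag{5}$$

A walker sitting at $x$ therefore starts excursions that reach $y$ at the rate $1/(\mu_xR(x,y))$. Consequently,

$$\text{under }P_x,\ T_y\text{ dominates an exponential variable of mean }\mu_xR(x,y).\tag{6}$$

Decomposing at the last visit to the origin gives

$$P_0(\pm X_t>0)=\int_0^tp_0(t-s)\,\phi_\pm(s)\,ds,\qquad\phi_\pm(s)=w_{0,\pm1}P_{\pm1}(T_0>s).$$

The functions $\phi_\pm$ are nonincreasing, and by reversibility so is $p_0$. Let $K_0,K_\pm$ be the integrals of $p_0,\phi_\pm$ over $[0,t/2]$. Splitting the convolution at $t/2$ bounds it by $4K_0K_\pm/t$. Integrating it over time gives $K_0K_\pm\le t$. Since also $p_0(t)\le2K_0/t$,

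$$P_0(\mp X_t>0)\le4K_\mp/K_\pm,\qquad p_0(t)\le2/K_\pm.\tag{7}$$

By (5) and (6), a visit to any site $j$ with $\pm j\ge1$ gives

$$K_\pm\ge c\,\min\{\mu_j,\ t/R(0,j)\}.\tag{8}$$

Raising a rate $w_{i,i+1}$ or lowering a rate $w_{i,i-1}$ increases $m(s)$, since the two walkers can be coupled so that they never cross. We call such a change an improvement. By our assumptions, $w_{i,i+1}$ and $-w_{i,i-1}$ can be written as nondecreasing functions of two independent uniform variables $U_i,U_i'$. Increasing events are therefore positively correlated [10], and for every fixed $t_0$

$$\overline P(t)\ge\overline P(t_0)\;\mathbb P\big(m>0\text{ on }[t_0,t]\big),\qquad\overline P(t_0)>0.\tag{9}$$

To see the positivity, require $w_{i,i+1}-w_{i,i-1}\ge\varepsilon$ on a long block around the origin. As $m'(s)$ is the thermal average of this local drift, it is then positive on $[0,t_0]$.

**b)** Next we encode the landscape in a simple Markov process. The sequences $V(j)$ and $-V(-j)$, $j\ge0$, are independent random walks with steps $\ln\rho$. We embed them in independent Brownian motions $B_+$ and $B_-$ of drift $-\delta/2$, for which $\ell(B_\pm)$ are martingales.

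We use the randomized Skorokhod construction [11]. For each site, draw two candidate pairs of rates with $\rho<1<\rho'$, from $\pi\otimes\pi$ weighted by $\ell(\ln\rho')-\ell(\ln\rho)$. Run the Brownian motion until its increment is $\ln\rho$ or $\ln\rho'$, and keep the corresponding candidate. Sites with $\rho=1$ are inserted with their own probability and take no time. By (1) this produces the law $\pi$. Throughout, the Brownian path stays within $2b$ of the embedded walk.

Stop $B_\pm$ when its range, maximum minus minimum, reaches $h$. Let $-G_\pm(h)$ be its minimum at that moment. Put $\sigma_\pm(h)=1$ if it is then at its minimum, and $\sigma_\pm(h)=0$ if it is at its maximum. (For the range process see [12].) We have $G_\pm'=\sigma_\pm$. By the strong Markov property and the ruin formula with scale function $\ell$, the $\sigma_\pm$ are independent Markov chains in $h$ with flip rates

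$$1\to0:\ \ \frac1{\ell(h)},\qquad\qquad0\to1:\ \ \frac1{|\ell(-h)|}=\frac{\ell'(h)}{\ell(h)}.\tag{10}$$

The event $G_\pm(h)>x$ says that $B_\pm$ passes $-x$ before reaching $h-x$. Thus $G_\pm(h)$ has the density $e^{\delta x}/\ell(h)$ on $[0,h]$. This density and both rates in (10) are at most $1/h+|\delta|$.

At range $h$ the depth of the potential is $G_+$ on the right and $h-G_-$ on the left. The sign of $m(e^h)$ will be governed by the difference

$$D(h)=G_+(h)+G_-(h)-h.$$

Let $\mathcal F_r$ contain the auxiliary draws and the two paths up to range $r$. It determines the rates on $[-n,n]$ if $r\ge Cn$.

**c)** The persistence of $D$ can be computed exactly. Write $H=\ln t$ and assume $|\delta|\le1$ and $\delta H\ge-Z$. Constants may depend on $Z$, but are uniform for $\pi$ near $\pi_0$. Put

$$\Pi=H^{-\theta}\Phi(\delta H)\asymp(1/H+|\delta|)^\theta,\qquad F(H)=\mathbb P\big(D>0\text{ on }[r,H]\mid\mathcal F_r\big).$$

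Let $y=r+D(r)\le2r$ and $k=2-\sigma_+(r)-\sigma_-(r)$. We claim that for $1\le r\le H$

$$F(H)\le C\,r^\theta\,\Pi.\tag{11}$$

We also claim that, for fixed $r,y,k$, the ratio $F(H)/\Pi$ converges as $H\to\infty$ and $\delta\to0$. For $k=0$ and $y>r$ its limit is $y^\theta/(\sqrt5\,\theta)$.

We may assume $D(r)>0$. We may also assume $r<\min(H/2,1/|\delta|)$, since otherwise (11) is trivial. For $u>0$, each process $e^{-uG_\pm}(1+u\ell)^{1-\sigma_\pm}$ is a martingale in $h$. Indeed, by (10) its relative drifts in the two states are

$$-u+\frac1\ell\,u\ell=0,\qquad\frac{u\ell'}{1+u\ell}-\frac{\ell'}{\ell}\,\frac{u\ell}{1+u\ell}=0.$$

Let $T$ be the first zero of $D$ after $r$. Then $T\ge y$, and $\sigma_\pm=0$ at $T$. Before $T$ the product of the two martingales is at most $e^{-uh}(1+u\ell(h))^2$, which tends to zero if $u>2|\delta|$. Optional stopping gives

$$\mathbb E\big[e^{-uT}(1+u\ell(T))^2;\,T<\infty\mid\mathcal F_r\big]=e^{-uy}(1+u\ell(r))^k.$$

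Let $f$ be $\ell^2$ times the law of $T$. Inverting the Laplace transform, the distribution $f/\ell^2+2(f/\ell)'+f''$ equals $(1+\ell(r)\partial_h)^k$ applied to the unit mass at $y$. Integrating once, we obtain for $h>y$

$$f'=F-2f/\ell,\qquad F'=-f/\ell^2.$$

Comparison of the singular terms at $y$ gives

$$f(y+)=k\ell(r)-k(k-1)\,\ell(r)^2/\ell(y)\in[0,2\ell(y)],$$

and $F(y)=1$ if $k=0$. Now substitute $f=g\ell'/\ell$ and use $(\ell'/\ell)'=-\ell'/\ell^2$. The result is

$$F=\frac{\ell'}{\ell}\Big(g'+\frac g\ell\Big),\qquad g''=\frac{\delta^2}{4\sinh^2(\delta h/2)}\,g.\tag{12}$$

One solution of the second equation is $g_*(h)=|\delta|^{-\tau}\gamma(|\delta|h)$, which becomes $h^\tau$ at $\delta=0$. It satisfies

$$g_*'\asymp\frac{g_*}h\asymp\min(h,1/|\delta|)^{\tau-1},\qquad\Pi=\theta\,\frac{\ell'}{\ell}\Big(g_*'+\frac{g_*}\ell\Big)\Big|_{h=H}.$$

The initial data obey $|g(y)|\le Cy^2$ and $|g'(y)|\le Cy$. Hence the solutions $Cy^\theta g_*\pm g$ have nonnegative value and slope at $y$. They keep this property, because the coefficient in (12) is positive. This proves (11).

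For the limit, use the constant Wronskian $\mathcal W=g'g_*-gg_*'$:

$$\frac g{g_*}(H)=\frac g{g_*}(y)+\mathcal W\int_y^H\frac{dh}{g_*^2},\qquad\frac{g'}{g_*'}=\frac g{g_*}+\frac{\mathcal W}{g_*g_*'}.$$

Since $g_*\ge ch$ for $h\ge1$, dominated convergence shows that the two ratios have a common limit. The quantity $\theta F/\Pi$ lies between them. For $k=0$ we have $g(y)=0$ and $\mathcal W\to y^{1+\tau}$, so the limit is $y^{2-\tau}/(2\tau-1)=y^\theta/\sqrt5$.

**d)** We now relate $D$ to the thermal average. For large $h$ put $N=\exp(h^{1/4})$ and $\Delta=4\ln N$. Call a side of the origin *wide* if the range of $V$ within distance $N$ on that side is at least $8h$. Say that it has a *wall* if $V$, read outwards, rises by $8h$ between two sites within that distance.

Let $t=e^r$ with $h\le r\le2h$. We claim that

$$\text{left wall, right side wide, and }D(r)\ge\Delta\quad\Longrightarrow\quad m(t)>0.\tag{13}$$

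The mirror statement, with $D(r)\le-\Delta$, gives $m(t)<0$.

Let $x\le N$ be the first site for which the range of $V$ on $[0,x]$ reaches $r$. Let $-a$ and $M$ be the minimum and maximum there. By the embedding, and because $G_+$ is Lipschitz, $a+M=r+O(1)$ and $a=G_+(r)+O(1)$.

A walker started at $1$ spends a mean time at most $\mu_j$ at $j$ before $T_0$. By (5), it passes $x$ before $T_0$ with probability at most $e^{-M}$. Hence $K_+\le C(Ne^a+te^{-M})\le CNe^a$. Conversely, (8) at the lowest site of $[1,x]$ gives $K_+\ge ce^a/N$. The same bounds hold for $K_-$ with $a=r-G_-(r)+O(1)$. Since $G_+\ge D$, (7) yields

$$P_0(X_t\le0)\le CN^2e^{-D(r)}.$$

By (6), applied at the foot of the wall, the walker passes $-N$ before time $t$ with probability at most $Cte^{-8h}\le Ct^{-3}$. By the Cauchy–Schwarz inequality, such paths contribute at most $Ct^{-1/2}$ to $|m(t)|$. Therefore

$$m(t)\ge1-CN^3e^{-\Delta}-Ct^{-1/2}>0.$$

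**e)** The scales on which this criterion is inconclusive can be neglected. Let $h$ run through the powers of two between a large $h_0$ and $H$, and put $I_h=[h,\min(2h,H)]$. We construct events $\mathcal B_h$ with three properties:

- outside $\mathcal B_h$, we have $m(e^r)>0$ for all $r\in I_h$ if and only if $D>0$ on $I_h$;
- $\mathbb P(\mathcal B_h)\le Ch^{-1/2}$;
- $\mathcal B_h\in\mathcal F_{h^{1.1}}$ if $|\delta|h\le1$.

On each side, cut the potential into successive pieces, each ending when it has moved by at least $8h$. A sum of $n$ steps lies in a given interval of length $L\ge1$ with probability at most $CL/\sqrt n$ [13]. So a piece is longer than $\sqrt N$ with probability at most $ChN^{-1/4}$. By optional stopping with (1), a piece ends upwards with probability at least $ce^{-9|\delta|h}$. On the left side this probability is at least $c$ if $\delta\ge0$.

Suppose first that $|\delta|h\le h^{1/10}$, and inspect $\lceil h^{1/20}e^{9|\delta|h}\rceil$ pieces on each side. Let $\mathcal B_h$ be the event that one of them is longer than $\sqrt N$, or one side has no upward piece, or $|\min_{I_h}D|\le\Delta$.

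Outside $\mathcal B_h$ both sides have walls, so (13) and its mirror give the first property. For $|\delta|h\le1$ the pieces span a range $O(h^{1.05})$, which gives the third.

The defects of the pieces have probability at most $C\exp(-ch^{1/20})$. The minimum of $D$ is attained at an endpoint of $I_h$ or at a flip. By **b)**, $\mathbb P(|D(r)|\le\Delta)\le2\Delta(1/h+|\delta|)$ for each $r\in I_h$. Integrating this against the flip rates bounds the mean number of flips with $|D|\le\Delta$. Thus

$$\mathbb P\big(|\min\nolimits_{I_h}D|\le\Delta\big)\le C\Delta\,h^{-1}(1+|\delta|h)^2\le Ch^{-1/2}.$$

Since $\delta h\ge-Z$, the only other case is $\delta h>h^{1/10}$. Then $\sup B_\pm$ are exponential variables of rate $\delta$. As $D(r)\ge r-\sup B_+-\sup B_-$, we have $D\ge h/2$ on $I_h$, except with probability $2e^{-\delta h/4}$. Inspecting $\lceil h^{1/20}\rceil$ pieces gives a left wall and a wide right side, except with probability $C\exp(-ch^{1/20})$. We take for $\mathcal B_h$ the union of these exceptions and apply (13).

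Now compare the events

$$\mathcal M=\{m(e^r)>0\text{ for all }r\in[h_0,H]\},\qquad\mathcal D=\{D>0\text{ on }[h_0,H]\}.$$

Suppose that exactly one occurs, and take the last scale $h$ on which the two conditions disagree. Then $\mathcal B_h$ occurs and $D>0$ on $[2h,H]$.

If $h^{1.1}\le\min(H,1/|\delta|)$, (11) bounds the probability of this by $Ch^{-1/2}h^{1.1\theta}\Pi$. Otherwise the same bound holds because $h^{1.1\theta}\Pi\ge c$. Since $1.1\,\theta<0.45$, summation over $h$ gives

$$\mathbb P(\mathcal M\,\triangle\,\mathcal D)\le Ch_0^{-1/20}\,\Pi.\tag{14}$$

**f)** It remains to control the early times. Let $\mathcal E$ be the event that $m>0$ on $(0,t_0]$, where $t_0=e^{h_0}$. It depends on infinitely many rates. Let $\mathcal E_n^+\supset\mathcal E\supset\mathcal E_n^-$ be the same event after the rates outside $[-n,n]$ have been replaced by the most, respectively least, favourable values in $[e^{-b},e^b]$. We show that for $\pi=\pi_0$ and large $n$

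$$\mathbb P(\mathcal E_n^+\setminus\mathcal E_n^-)\le Cn^{-1/2}.\tag{15}$$

Changing the rates outside $[-n,n]$ changes $m(s)$ by at most $2(\Lambda s)^{n+1}/n!$, since more than $n$ jumps are needed to reach them. Improving one rate by at least $\varepsilon$ at a site $|j|\le n/2$ raises $m(s)$ by at least

$$\varepsilon\,e^{-2\Lambda s-b|j|}\,s^{|j|+1}/(|j|+1)!\,.$$

This is a lower bound on the probability that the coupled walkers go straight to $j$, separate there, and make no further jump. For large $n$ the second quantity exceeds the first, uniformly in $j$ and $0<s\le t_0$. So such an improvement turns a sample in $\mathcal E_n^+$ into a sample in $\mathcal E_n^-$.

We conclude with a Bernoulli decomposition, as in [14]. The rates depend nontrivially on one of the two uniform variables, say $U_i$. Condition on everything except the first binary digits of the $U_i$. Call $i$ active if switching its digit from $0$ to $1$ improves a rate by at least $\varepsilon$. For small $\varepsilon$, there are at least $cn$ active sites in $[-n/2,n/2]$, except with exponentially small probability.

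With the other digits fixed, no two configurations of these active digits in $\mathcal E_n^+\setminus\mathcal E_n^-$ are comparable. By Sperner's theorem, such a family in $\{0,1\}^l$ has at most $\binom l{\lfloor l/2\rfloor}$ members. This proves (15).

**g)** We can now prove (2). Fix $h_0$, then a large $n$, and take $r=Cn$ so that $\mathcal E_n^\pm\in\mathcal F_r$. Since (15) involves finitely many sites, it persists for $\pi$ close to $\pi_0$. From (11), (14) and (15),

$$\frac{\overline P(t)}\Pi=\mathbb E\Big[\frac{F(H)}\Pi\,;\ \mathcal E_n^-,\ D>0\text{ on }[h_0,r]\Big]+O\big(h_0^{-1/20}\big)+O\big(n^{\theta-1/2}\big).$$

The expectation involves finitely many auxiliary draws and the two paths up to range $r$. As $\pi\to\pi_0$ we have $\delta\to0$, and the joint law of these data converges in total variation. For the paths this follows from Girsanov's formula. By **c)** the integrand is bounded and converges pointwise.

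The expectation therefore has a limit, which does not depend on how $(\pi,t)$ approaches $(\pi_0,\infty)$. Since $\theta<1/2$, both errors can be made arbitrarily small. Hence $\overline P(t)/\Pi$ converges to a finite constant $A$.

To see that $A>0$, take $\pi=\pi_0$. By Brownian scaling, the event $D(h_0)>0$, $\sigma_\pm(h_0)=1$ has a positive probability independent of $h_0$. So **c)** and (14) give

$$\liminf_{t\to\infty}\ \mathbb P(\mathcal M)/\Pi\ge ch_0^\theta-Ch_0^{-1/20}.$$

This is positive for large $h_0$, and (9) completes the proof of (2).

**h)** We turn to (4), starting with the lower bound. From now on we reflect the lattice. Then $\mathbb E\rho^\kappa=1$, the drift is to the right, and persistence means $m<0$. We abbreviate $d=d(t)$.

Under the tilted law $\rho^\kappa\pi$, the steps $\ln\rho$ have a positive mean $2c_1$. Their partial sums $S_j$ then stay above the line $c_1j$ forever with positive probability. Undoing the tilt at the first passage of a level $a>0$ gives

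$$\mathbb P\big(S\text{ reaches }a,\text{ and }S_j\ge c_1j\text{ until then}\big)\ge ce^{-\kappa a}.\tag{16}$$

We first show that a walker reflected at its starting point satisfies

$$\mathbb E\,E_0\max_{s\le t}X_s\le Cd.\tag{17}$$

Let $0=e_0<e_1<\dots$ be the sites of successive strict minima of $V$. Let $\eta_l$ be the maximum of $V-V(e_l)$ on $[e_l,e_{l+1})$. These blocks are independent and identically distributed, and $\mathbb Ee_1<\infty$. By (6),

$$P_0(T_{e_k}\le t)\le e\,E_0e^{-T_{e_k}/t}\le e\prod_{l<k}\big(1+ce^{\eta_l}/t\big)^{-1}.$$

By (16), $\mathbb E\min(e^\eta,t)\ge c\int_1^tv^{-\kappa}dv\ge ct/d$. So each factor has mean at most $1-c/d$. Multiplying by $e_{k+1}-e_k$, averaging and summing over $k$ proves (17).

Now put $e^W=Ltd/\ln t$ with a large constant $L$. For $\frac14\ln t\le a\le\frac12\ln t$, impose three conditions.

1. The walk $-V(-j)$ reaches $a$ as in (16), at $j=x_-$, and afterwards never exceeds its value there.
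2. The walk $V(j)$ reaches $W-a$ as in (16), at $j=x_+$.
3. The walker started and reflected at $x_++1$ has a mean maximal displacement up to time $t$ of at most twice the bound in (17).

By (16), (17) and independence, these conditions have joint probability at least $ce^{-\kappa W}$. Values of $a$ more than $2b$ apart give disjoint events. Their union thus has probability at least $c\,e^{-\kappa W}\ln t$, which is the order in (4). By (9), it suffices to show that on this union $m(s)<0$ for $t_0\le s\le t$, with $t_0$ independent of $t$.

The walker either passes $x_+$ before visiting $-x_-$, or it escapes from $-x_-$. By (5) and (6),

$$P_0(T_{x_++1}\le s)\le C(e^a+s)\,e^{-W}\le\frac{C(\sqrt t+s)\ln t}{L\,t\,d}.\tag{18}$$

For $0\le y\le x_+$, reversibility gives $p_y(s)\le\mu_y/\mu_0\le Ce^{-c_1y}$. Combine this with (18), the third condition and $x_+=O(\ln t)$. Since $(s/t)\ln t\le\ln s$ for $e\le s\le t$, we find

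$$E_0\max(X_s,0)\le C+(C/L)\ln s.$$

On the other side, $R(0,-x_-)\le C$. So (7) and (8), at time $s$, give $p_0(s)\le C/\min(e^a,s)\le Cs^{-1/4}$. The kernel $P_x(X_s=y)/\mu_y$ is positive definite, so

$$p_y(s)\le\big(p_0(s)\,\mu_y/\mu_0\big)^{1/2}.$$

Take $\varepsilon=1/(16b)$ and use $\mu_y\le Ce^{2b|y|}$ for $y<0$. The interval $[-\varepsilon\ln s,x_+]$ then carries probability at most $Cs^{-1/16}$. The probability (18) also tends to zero. Hence $X_s<-\varepsilon\ln s$ with probability at least $1/2$, and

$$m(s)\le C+(C/L-\varepsilon/2)\ln s.$$

This is negative for $s\ge t_0$ if $L$ and $t_0$ are large. The lower bound is proved.

**i)** For the upper bound we must show that no arrangement of several traps is more likely. The mean crossing times $\beta_i=E_iT_{i+1}$ form a stationary sequence with

$$\beta_i=1/w_{i,i+1}+\rho_i\beta_{i-1}.$$

The theorem of Kesten, extended to lattice distributions by Grincevičius [15], gives $\mathbb P(\beta_i>v)\le Cv^{-\kappa}$. In particular $\mathbb E\min(\beta_i,v)\le Cv/d(v)$. We need the following consequence, for every large $p$ and all $x\ge1$, $v\ge e$:

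$$\mathbb P(\beta_1+\dots+\beta_x>v)\le C_p\Big[\big(x/d(v)\big)^p+xv^{-\kappa}\Big].\tag{19}$$

Set $a_i=\beta_i$ if $\beta_1,\dots,\beta_i\le v$, and $a_i=0$ otherwise. This changes the sum with probability at most $Cxv^{-\kappa}$. Fix $0<\alpha<\min(\kappa,1)$, so that $\mathbb E\rho^\alpha<1$.

For $j\ge i$, $\beta_j$ is $\rho_{i+1}\cdots\rho_j\beta_i$ plus a term that is at most $\beta_j$ and is independent of the sites $\le i$. Using $\min(z,v)\le v(z/v)^\alpha$, we get

$$\mathbb E\Big[\sum_{j=i}^xa_j\ \Big|\ \text{sites}\le i\Big]\le Y_i:=\frac{Cxv}{d(v)}+Cv\Big(\frac{\beta_i}v\Big)^\alpha\mathbf 1_{\{\beta_i\le v\}}.$$

We apply Garsia's argument [16]. The partial sums $A_i$ of the $a_i$ satisfy

$$A_x^p\le p\sum_i(A_x-A_{i-1})\big(A_i^{p-1}-A_{i-1}^{p-1}\big).$$

Conditioning each term and using Hölder's inequality gives $\mathbb EA_x^p\le p^p\,\mathbb E\max_iY_i^p$. For $\alpha p>\kappa$ this is at most $C_pv^p[(x/d(v))^p+xv^{-\kappa}]$. Markov's inequality now proves (19).

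The bound (19) also holds when the recursion starts from a given $\beta_1\le b_0$, where $b_0$ is a constant. Indeed, since always $\beta_i\ge e^{-b}$, that sequence is bounded by a constant multiple of a stationary one.

**j)** Next we bound the probability of a tight trap near the origin. Let $n=\lceil C_0\ln t\rceil$, and let $\nu$ be the first site $\ge20n$ with $\beta_\nu\le b_0$. Let $\Omega$ be the event that $\nu\le21n$ and

$$V(j)-V(y)\le-c(j-y)\qquad\text{for all }|y|\le t^2,\ j\ge y+n.$$

For large $b_0$, the conditional mean of $\beta_i^\alpha$ contracts by a fixed factor as long as $\beta_{i-1}>b_0$. So $\nu-20n$ has an exponential tail. Together with Chernoff's bound, this gives $\mathbb P(\Omega^c)\le t^{-3\kappa}$ for large $C_0$. On $\Omega$, again for large $C_0$, (5) gives

$$P_x(T_{x-n}<\infty)\le t^{-10}\qquad(0\le x\le t^2).\tag{20}$$

We claim that $q=P_0(T_\nu\le t/2)$ satisfies

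$$\mathbb P(q\le u)\le Cn\,(u/t)^\kappa\qquad(1/t\le u\le1/10).\tag{21}$$

Consider the walker started and reflected at $-n$. Let $\tilde q$ be the probability that it reaches $21n$ by time $t/2$. On $\Omega$, (20) implies $\tilde q\le q+t^{-10}$.

The passage time of a birth and death chain from its reflecting end is a sum of independent exponential variables, one for each bond [17]. Here there are $M=22n$ of them, with means $\zeta_1\ge\dots\ge\zeta_M$. The reciprocal of their Laplace transform is

$$\prod_l(1+s\zeta_l)=1+\sum_{k\ge1}\Sigma_ks^k.$$

By the backward equation it also equals $\psi(21n)$, where

$$\psi(x)=1+s\sum_{-n\le j\le i<x}e^{V(i)}\mu_j\,\psi(j).$$

Iteration gives

$$\Sigma_k=\sum_{-n\le j_1\le i_1<j_2\le\dots\le i_k<21n}\ \prod_{l=1}^k\frac{e^{V(i_l)-V(j_l)}}{w_{j_l,j_l+1}}.$$

In particular $\Sigma_1\le\beta_{-n}+\dots+\beta_{21n-1}$.

There are at most $M^{2k}$ terms in $\Sigma_k$. In each of them the factors $e^{V(i_l)-V(j_l)}$ are independent, with $\kappa$-th moment one. Take $s=4M/t$ and put $\Sigma=\sum_{k\ge2}s^k\Sigma_k$. Subadditivity for $\kappa\le1$, or Minkowski's inequality for $\kappa>1$, gives

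$$\mathbb E\,\Sigma^\kappa\le t^{-2\kappa+o(1)}.\tag{22}$$

Allow the first exponential variable the time $t/4$, and each of the others the time $t/(4M)$. Since $1-e^{-z}\ge z/(1+z)$,

$$\frac1{\tilde q}\le\Big(1+\frac{4\zeta_1}t\Big)\prod_{l\ge2}(1+s\zeta_l)\le1+\frac{4\Sigma_1}t+s\sum_{l\ge2}\zeta_l+\Sigma\le2+\frac{4\Sigma_1}t+2\Sigma.$$

The last step uses $(\sum_{l\ge2}\zeta_l)^2\le2\Sigma_2$, which holds because $\zeta_1$ is the largest mean.

If $q\le u$ on $\Omega$, then $\tilde q\le2u$. This forces $\Sigma_1\ge t/(32u)$ or $\Sigma\ge1/(16u)$. By (19) with $p$ large, the first event has probability at most $Cn(u/t)^\kappa$. By (22), the second has probability at most $u^\kappa t^{-2\kappa+o(1)}$. This proves (21).

**k)** Finally, suppose that $\Omega$ occurs and $m(t)\le0$. By (20) and the Poisson bound on the number of jumps, the mean distance between $X_t$ and its running maximum is at most $2n$. Hence

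$$E_0\max_{s\le t}X_s\le2n.\tag{23}$$

Let $\xi$ be the largest $x\ge0$ with $\beta_\nu+\dots+\beta_{\nu+x-1}\le t/4$. By Markov's inequality, a walker at $\nu$ advances by $\xi$ sites within time $t/2$ with probability at least $1/2$. So the left side of (23) is at least $q\xi/2$. It is also at least $20nq$. Therefore

$$q\le\min(1/10,\ 4n/\xi).$$

The site $\nu$ is a stopping site for the environment, and $q$ depends only on the sites $\le\nu$. Given those sites, step **i)** shows that $\xi<y$ has probability at most $C[(y/d)^p+yt^{-\kappa}]$.

Split according to $\xi<n$, $\xi>d$, or $y\le\xi<2y$ with $y=n,2n,4n,\ldots\le d$. From (21),

$$\mathbb P\big(m(t)\le0\big)\le t^{-3\kappa}+C\,\frac{n^{1+\kappa}}{t^\kappa}\Big[d^{-\kappa}+\sum_yy^{-\kappa}\big((y/d)^p+yt^{-\kappa}\big)\Big].$$

For $p>\kappa$ the first part of the sum is $O(d^{-\kappa})$. The second part is $O(d^{1-\kappa}t^{-\kappa})$ for $\kappa<1$, $O(t^{-1}\ln t)$ for $\kappa=1$, and $O(t^{-\kappa})$ for $\kappa>1$. In each case it is $O(d^{-\kappa})$. This proves the upper bound in (4). It also shows that finding the average on the side opposite to the drift at the single time $t$ has the same order of probability as keeping it there throughout.

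To conclude, the average persistence of the Sinai model obeys the golden mean law with a true limiting amplitude, and (2) extends this law through the weakly biased region. For a weak opposing bias, the tail $\Phi(z)\sim\frac12\theta c_*|z|^{1+\theta}e^{-|z|}$ suggests the decay $t^{-\kappa}\ln t$, with the same exponent $\kappa$ as for a single walker [4]. Equation (4) shows that this extrapolation fails at every fixed bias. The rare walkers that leave the trap raise the exponent to $\kappa(1+\kappa)$ in the phase of zero velocity and to $2\kappa$ in the ballistic phase. We have not determined the amplitude in (4). Our proofs also do not cover rates that come arbitrarily close to zero, such as the uniform distribution used in part of [3].

&nbsp;

[1] A. J. Bray, S. N. Majumdar and G. Schehr, Adv. Phys. **62**, 225 (2013).

[2] Ya. G. Sinai, Theory Probab. Appl. **27**, 256 (1982).

[3] H. Rieger and F. Iglói, Europhys. Lett. **45**, 673 (1999); cond-mat/9808290.

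[4] D. S. Fisher, P. Le Doussal and C. Monthus, Phys. Rev. Lett. **80**, 3539 (1998); P. Le Doussal, C. Monthus and D. S. Fisher, Phys. Rev. E **59**, 4795 (1999).

[5] D. Cheliotis, Ann. Probab. **33**, 1760 (2005); math/0310306.

[6] A. Devulder, Ann. Inst. H. Poincaré Probab. Statist. **52**, 1076 (2016).

[7] S. N. Majumdar and A. Comtet, Phys. Rev. E **66**, 061105 (2002), Sec. V.

[8] D. S. Fisher, Phys. Rev. B **51**, 6411 (1995).

[9] H. Kesten, M. V. Kozlov and F. Spitzer, Compositio Math. **30**, 145 (1975).

[10] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).

[11] O. Kallenberg, *Foundations of Modern Probability*, 2nd ed. (Springer, 2002), Ch. 14.

[12] J.-P. Imhof, Ann. Probab. **13**, 1011 (1985).

[13] B. A. Rogozin, Theory Probab. Appl. **6**, 94 (1961).

[14] M. Aizenman, F. Germinet, A. Klein and S. Warzel, Probab. Theory Relat. Fields **143**, 219 (2009).

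[15] H. Kesten, Acta Math. **131**, 207 (1973); A. K. Grincevičius, Lithuanian Math. J. **15**, 580 (1975).

[16] A. M. Garsia, Ann. Probab. **1**, 171 (1973).

[17] S. Karlin and J. McGregor, Pacific J. Math. **9**, 1109 (1959); J. Keilson, *Markov Chain Models: Rarity and Exponentiality* (Springer, 1979).
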